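\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Coro}{Corollary}[section]
\newtheorem{Rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{On the nonlinear Fourier transform of the Benjamin-Ono equation on $\T$ in Besov and Triebel-Lizorkin spaces}
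\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the spaces $B^s_{p,q}$ and $F^s_{p,q}$, $1\le p,q\le\infty$ (with $p<\infty$ for $F$), on which the Birkhoff map of the periodic Benjamin-Ono equation is a real analytic diffeomorphism. This happens if and only if $s>\max(-1/2,1/p-1)$, or $s=-1/2$, $2<p<\infty$ and $q\le2$. In particular, for $2<p<\infty$ the Birkhoff map identifies $W^{-1/2,p}$ with the Hardy space of exponent $p$. As an application, we show that at any time an $L^2$ solution lies in one of these spaces exactly when an associated free Schr\"odinger wave does.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
We consider real valued solutions with mean zero of the Benjamin-Ono equation
\begin{equation}\label{BO}
\partial_tu=H\partial_x^2u-2u\partial_xu,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
where $H$ is the Hilbert transform. G\'erard and Kappeler \cite{GK} constructed a nonlinear Fourier transform, or Birkhoff map, $\Phi(u)=(\Phi_n(u))_{n\ge1}$, which turns \eqref{BO} into a system of rotations. G\'erard, Kappeler and Topalov extended it to $H^s_{r,0}$, $s>-1/2$, in \cite{GKT1}. They then proved the following theorem (\cite[Theorem 1.1]{GKT3}; see \cite{GKT2} for small data):
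\begin{equation}\label{known}
\Phi:H^s_{r,0}\to\h^{s+1/2}_+\ \text{ is a real analytic diffeomorphism for all } s>-1/2 .
\end{equation}
Here the subscripts $r,0$ stand for real valued with mean zero, and $\h^t_+$ is the space of sequences with $\sum_{n\ge1}n^{2t}|\zeta_n|^2<\infty$. Later, G\'erard and Topalov \cite{GT} showed that $\Phi$ is a homeomorphism on the logarithmic space $H^{-1/2,\sqrt{\log}}_{r,0}$, but that it is not of class $C^2$ there.

These spaces are all defined by the size of the Fourier coefficients. Our aim is to find the full range of validity of \eqref{known} in the scales modelled on $L^p$, where the phases matter as well. Throughout, $A^s$ denotes a Besov space $B^s_{p,q}(\T)$ or a Triebel-Lizorkin space $F^s_{p,q}(\T)$, where $s\in\R$, $1\le p,q\le\infty$, and $p<\infty$ in the second case. The differential of $\Phi$ at $0$ is $u\mapsto(-\widehat u(n)/\sqrt n)_{n\ge1}$. It maps $A^s_{r,0}$ isomorphically onto
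\[
\mathfrak a^s:=\Big\{(\zeta_n)_{n\ge1}\ \Big|\ \sum_{n\ge1}\sqrt n\,\zeta_ne^{inx}\in A^s\Big\},
\]
which we view as a real Banach space. We call $A^s$ {\em admissible} if one of the following conditions holds:
\begin{itemize}
\item[(S)] $s>\max(-1/2,\,1/p-1)$ \ (subcritical case);
\item[(E)] $s=-1/2$, \ $2<p<\infty$, \ $q\le2$ \ (endpoint case).
\end{itemize}

\begin{Th}\label{th:main}
\begin{itemize}
\item[(i)] If $A^s$ is admissible, then $\Phi:A^s_{r,0}\to\mathfrak a^s$ is a real analytic diffeomorphism. In case (E), $\Phi$ denotes the unique continuous extension of the Birkhoff map from smooth potentials.
\item[(ii)] If $A^s$ is not admissible, then no $C^3$ map from a neighborhood of $0$ in $A^s_{r,0}$ to $\mathfrak a^s$ agrees with $\Phi$ on smooth potentials.
\end{itemize}
\end{Th}

The case $p=q=2$ of (i) is \eqref{known}, which we use in the proof. For the Sobolev spaces $W^{s,p}=F^s_{p,2}$, $1<p<\infty$, the sharp condition is $s>1/p-1$ if $p\le2$, and $s\ge-1/2$ if $p>2$. For the H\"older-Zygmund spaces $C^s=B^s_{\infty,\infty}$ it is $s>-1/2$.

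Theorem \ref{th:main} has the following consequence for the flow map $\mathcal S^t$ of \eqref{BO}.

\begin{Th}\label{th:flow}
Let $A^s$ be admissible.
\begin{itemize}
\item[(i)] For any $u_0\in L^2_{r,0}$ and $t\in\R$, the solution $\mathcal S^tu_0$ belongs to $A^s$ if and only if $\sum_{n\ge1}\sqrt n\,\Phi_n(u_0)e^{i(nx+n^2t)}$ does.
\item[(ii)] If $A^s\subset L^2$ and $t\in2\pi\mathbb Q$, then $\mathcal S^t$ is a real analytic diffeomorphism of $A^s_{r,0}$. This applies to $L^p$, $2\le p<\infty$, and to $C^s$, $s>0$.
\end{itemize}
\end{Th}

\begin{Rem}
For $2<p<\infty$, the image of $W^{-1/2,p}_{r,0}$ is the set of sequences with $\sum\zeta_ne^{inx}\in L^p$. Lacunary series show that $W^{-1/2,p}$ is not contained in $H^{-1/2,\sqrt{\log}}$. By Khintchine's inequality, the image contains almost every point of {\em every} torus $\{|\zeta_n|^2=\gamma_n,\ n\ge1\}$ with $\sum\gamma_n<\infty$.
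\end{Rem}
\begin{Rem}
On $B^{-1/2}_{\infty,q}$, $q\le2$, the quadratic Taylor term of $\Phi$ is bounded, and the obstruction is cubic. So the bilinear estimate suggested by the quadratic term does not imply analyticity.
\end{Rem}
\begin{Rem}
We do not treat $\min(p,q)<1$ or the spaces $F^s_{\infty,q}$. We also do not claim that the flow preserves the endpoint spaces.
\end{Rem}

\noindent{\em Ideas of the proof of Theorem \ref{th:main}.}
We factor $\Phi$ through the reciprocal $h$ of the ground state of the Lax operator. The map $u\mapsto h$ has an explicit inverse, and a product estimate suffices to handle it. To recover $h$ from $\Phi(u)$, we fix $x$ and solve a linear recursion in $n$ for the values of the eigenfunctions at $x$. A residue computation shows that it is uniquely solvable as soon as the actions are summable. Truncating the recursion at dyadic scales gives a pointwise paralinearization of $h$. The error is a small multiple of maximal partial sums of a Fourier series, which at the endpoint we control by the Carleson-Hunt theorem.

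\smallskip
\noindent{\em Outline of the proof.}
The ground state is studied in Section \ref{sec:ground} and the recursion in Section \ref{sec:inverse}. The endpoint case needs a separate proof of bijectivity, given in Section \ref{sec:endpoint}. Both theorems are proved in Section \ref{sec:proofs}. The main technical estimate, Proposition \ref{prop:incr}, is proved in Section \ref{sec:incr}.

\smallskip
\noindent{\em Related work.}
The relation between $u$ and the ground state is a variant of the Bock-Kruskal transformation \cite{BK} and of the gauge used by Killip, Laurens and Vi\c san \cite{KLV}. The form \eqref{dirichlet} is the weighted Dirichlet integral of Richter \cite{Ri}. Our recursion comes from the matrix of the shift computed in \cite{GK}. It resembles the Szeg\H o recursion, and Theorem \ref{th:main} is in the spirit of Baxter's theorem (see \cite{Si}). The dyadic telescoping goes back to Meyer \cite{Me}. In the scale $H^s$, $\Phi$ was compared with Tao's gauge transform in \cite{GKT4}. For the Talbot effect for \eqref{BO}, see \cite{Ch,RF}. In particular, Chen \cite{Ch} finds the H\"older and Besov regularity of solutions whose data have bounded variation and a jump.

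\smallskip
\noindent{\em Notation.}
We write $z=e^{ix}$ and $D=-i\partial_x$, and integrals over $\T$ are normalized. The $L^2$ product and norm are $\langle\cdot|\cdot\rangle$ and $\|\cdot\|$. The projector onto frequencies $n\ge0$ is $\Pi$, and the subscript $+$ marks its range, whose elements we regard as holomorphic functions on the unit disc. We set $T_uf=\Pi(uf)$ and $Sf=zf$. Given $A^s$, we put
\[
\sigma:=s+1,\qquad X:=A^s_{r,0},\qquad Y:=\{b\in A^\sigma_+\,|\ \widehat b(0)=0\},
\]
and let $Y^\times$ be the set of $h\in1+Y$ without zeros in the closed disc. Theorem \ref{th:main}(i) says that
\[
\mathcal B(u):=\sum_{n\ge1}n^{-1/2}\Phi_n(u)z^n
\]
is a real analytic diffeomorphism from $X$ onto $Y$.

\section{Preliminaries}\label{sec:prelim}

\noindent{\em Function spaces.}
Fix an even function $\chi\in C_c^\infty((-2,2))$, equal to $1$ on $[-1,1]$ and nonincreasing on $[0,\infty)$. Set $\chi_j(n)=\chi(2^{-j}n)$, $\Delta_0=\chi_0(D)$ and $\Delta_j=(\chi_j-\chi_{j-1})(D)$. Then $\|v\|_{A^s}=\|(2^{js}\Delta_jv)_{j\ge0}\|_\LL$, where $\LL=\ell^q(L^p)$ for $B$ and $\LL=L^p(\ell^q)$ for $F$. We use the following standard facts \cite{RS,ST}.
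\begin{itemize}
\item The projector $\Pi$ and convolutions with measures are bounded on $A^s$. The latter include the Fourier multipliers with symbol in $\C+\ell^2$.
\item Trigonometric polynomials are dense if $q<\infty$.
\item If $\sigma>0$ and $A^\sigma\subset C(\T)$, then $A^\sigma$ is a Banach algebra in which functions without zeros are invertible.
\item In case (S), $A^\sigma\subset H^{1/2+\delta}$ for small $\delta>0$. In case (E), $A^\sigma\subset W^{1/2,p}\subset H^{1/2}\cap C^{1/2-1/p}$. In both cases $A^s\subset W^{-1/2,p_0}$ for some $p_0\in(2,\infty)$.
\end{itemize}
We also use that a locally bounded map between complex Banach spaces is holomorphic if its compositions with a separating family of continuous linear functionals are \cite[Theorem 3.1]{AN}.

\begin{Lem}\label{lem:product}
Let $A^s$ be admissible or equal to $B^{-1/2}_{\infty,q}$ with $q\le2$. Then $\|uv\|_{A^s}\le C\|u\|_{A^s}\|v\|_{A^\sigma}$, and for fixed $u\in A^s$ the map $A^\sigma\to A^s$, $v\mapsto uv$, is compact.
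\end{Lem}
\begin{proof}
Use Bony's decomposition $uv=\pi(v,u)+\pi(u,v)+\rho$, where $\pi(v,u)=\sum_{j\ge3}\chi_{j-3}(D)v\,\Delta_ju$ and $\rho=\sum_{|j-k|\le2}\Delta_ju\,\Delta_kv$. One always has $\|\pi(v,u)\|_{A^s}\le C\|v\|_{L^\infty}\|u\|_{A^s}$.

In case (S), take $0<\delta<1/2$ with $\sigma-2\delta>\max(1/2,1/p)$. Bernstein's inequality bounds $\pi(u,v)$ and $\rho$ in $B^{s+\delta}_{p,\infty}$ by $C\|u\|_{A^s}\|v\|_{A^{\sigma-\delta}}$. (Estimate the terms of $\rho$ in $L^{p/2}$ if $p\ge2$, and in $L^1$ if $p<2$.) Since $A^\sigma$ embeds compactly in $A^{\sigma-\delta}\subset L^\infty$, both claims follow.

If $s=-1/2$ and $q\le2<p$, then $\|\chi_j(D)u\|_{L^\infty}\le C2^{j(1/2+1/p)}\|u\|_{A^s}$, so $\pi(u,v)\in B^{-1/p}_{p,\infty}$. By Cauchy-Schwarz in $j$, $\rho\in L^{p/2}\subset B^{-1/p}_{p,\infty}$. This last space embeds in $A^{-1/2}$. Compactness follows by approximating $u$ by polynomials.
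\end{proof}

Fix $0<\delta<1/2\le\sigma$ and an integer $M>\sigma$. A {\em weight} is a positive sequence with $2^{\delta/2}\le w_{j+1}/w_j\le2^\sigma$, and we set $\|v\|_w=\|(w_j\Delta_jv)\|_\LL$. Constants will not depend on $w$. For a periodic holomorphic function $d_j$ on the strip $\mathbb S_j=\{|\im\xi|<2^{-j}\}$, let $d_j^*(x)=\sup_{|y|<2^{-j}}|d_j(x+iy)|$.

\begin{Lem}\label{lem:synth}
If $\sum d_j$ converges uniformly on $\T$, then $\|\sum d_j\|_w\le C\|(w_jd_j^*)\|_\LL$. Moreover $\|(w_j(\Delta_jv)^*)\|_\LL\le C\|v\|_w$.
\end{Lem}
\begin{proof}
Take $\varrho\in(0,1)$ with $1/\varrho-1<\delta/2$. Let $\mathcal Mv$ be the $1/\varrho$-th power of the Hardy-Littlewood maximal function of $|v|^\varrho$. By the Fefferman-Stein inequality, $\mathcal M$ is bounded on $\LL$. Peetre's inequality gives $(\Delta_jv)^*\le C\mathcal M\Delta_jv$, hence the second claim.

Let $I$ be an interval of length $2^{-j}$. By Cauchy's estimate and the subharmonicity of $|d_j|^\varrho$,
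\[
\sup_I\big(|d_j|+2^{-jM}|\partial_x^Md_j|\big)^\varrho\le C|I|^{-1}\int_{3I}(d_j^*)^\varrho .
\]
For $k\le j$, cut the convolution defining $\Delta_kd_j$ into such intervals and use $\ell^\varrho\subset\ell^1$. This gives $|\Delta_kd_j|\le C2^{(j-k)(1/\varrho-1)}\mathcal Md_j^*$. For $k>j$, integrating by parts $M$ times gives $|\Delta_kd_j|\le C2^{M(j-k)}\mathcal Md_j^*$. After multiplication by $w_k/w_j$, both factors decay geometrically in $|j-k|$.
\end{proof}

Let $I_0=\{0,1\}$ and $I_k=\{n\,|\,2^{k-1}<n\le2^k\}$. For $B$ with nonnegative spectrum, define
\[
\CC_k(x):=\max_{I\subset I_k}\Big|\sum_{n\in I}\widehat B(n)e^{inx}\Big|,\qquad \EE_j:=\sum_{k\le j+1}2^{M(k-j)}\CC_k ,
\]
where $I$ runs over intervals. With $\Delta_{-1}=0$, the Fourier coefficients of $B$ and of $(\Delta_{k-1}+\Delta_k)B$ agree on $I_k$. The pointwise bound for the Dirichlet kernel therefore gives
\begin{equation}\label{dirichletkernel}
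\|\CC_k\|_{L^p}\le C(k+1)\|(\Delta_{k-1}+\Delta_k)B\|_{L^p},\qquad w_j\|\EE_j\|_{L^p}\le C(j+1)\|B\|_w
\end{equation}
for $1\le p\le\infty$. For $1<p<\infty$, the maximal partial sum operator of Fourier series is bounded on $L^p$ by the Carleson-Hunt theorem, and on $L^p(\ell^2)$ by \cite{RdF}. Let $\LL_2$ be the space $\LL$ with $q$ replaced by $2$. It follows that
\begin{equation}\label{carleson}
\|(w_j\EE_j)\|_{\LL_2}\le C\|B\|_w\qquad\text{in case (E).}
\end{equation}

\smallskip
\noindent{\em The Lax operator.}
Let $u$ be smooth, real valued and of mean zero. We recall from \cite[Sections 2--4]{GK} that $L_u=D-T_u$, acting on $L^2_+$, has simple eigenvalues
\begin{equation}\label{lambda}
\lambda_n=n-\sum_{k>n}\gamma_k\quad(n\ge0),\qquad \gamma_k\ge0 .
\end{equation}
Put $\nu_n:=\lambda_{n-1}+1=\lambda_n-\gamma_n$. The orthonormal eigenfunctions $f_n$ are normalized by $\langle1|f_0\rangle=\sqrt{\kappa_0}>0$ and $\langle Sf_{n-1}|f_n\rangle=\sqrt{\mu_n}>0$. With $c_n:=\langle1|f_n\rangle$, one has $\Phi_n=c_n/\sqrt{\kappa_n}$ and $|\Phi_n|^2=\gamma_n$ for $n\ge1$, where
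\begin{equation}\label{kappa}
\begin{gathered}
\kappa_0=\prod_{k\ge1}\frac{\nu_k-\lambda_0}{\lambda_k-\lambda_0},\qquad
\kappa_n=\frac1{\lambda_n-\lambda_0}\prod_{1\le k\ne n}\frac{\nu_k-\lambda_n}{\lambda_k-\lambda_n},\\
\frac{\kappa_n}{\mu_n}=\frac1{\nu_n-\lambda_0}\prod_{1\le k\ne n}\frac{\nu_k-\nu_n}{\lambda_k-\nu_n}.
\end{gathered}
\end{equation}
Furthermore $(\lambda_m-\nu_n)\langle Sf_{n-1}|f_m\rangle=-\langle Sf_{n-1}|u\rangle c_m$, and $f_n=Sf_{n-1}$ if $\gamma_n=0$. Eliminating $\langle Sf_{n-1}|u\rangle$ by taking $m=n$, we get
\begin{equation}\label{shift}
f_n-\mu_n^{-1/2}Sf_{n-1}=\frac{\overline{c_n}}{\kappa_n}\sum_{m\ne n}\frac{c_mf_m}{\nu_n-\lambda_m},\qquad n\ge1 .
\end{equation}
By \cite[Section 1 and Lemma 2.3]{GKT3}, the $f_n$ are uniformly bounded. If $\mathcal B(u)$ is a polynomial, then $u$ is smooth and $|f_n|\equiv1$ for large $n$.

We use \eqref{lambda} and \eqref{kappa} as definitions for general $\gamma\in\ell^1$.

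\begin{Lem}\label{lem:kappa}
Let $\gamma^0\in\ell^1$ be nonnegative. On the complex ball $\|\gamma-\gamma^0\|_{\ell^1}<1/4$, the quantities $\log\kappa_0\in\C$, $(\log n\kappa_n)\in\ell^2$ and $(\log\mu_n)\in\ell^1$ are bounded and holomorphic. Moreover $|\log\mu_n|\le C|\gamma_n|$, and for $m\ne n$,
\begin{equation}\label{kernel}
|\nu_n-\lambda_m|\ge\frac{|n-m|}2,\qquad\Big|\frac1{\nu_n-\lambda_m}-\frac1{n-m}\Big|\le\frac C{|n-m|^2}.
\end{equation}
If $\gamma\ge0$, then $(\lambda_n-\lambda_0)\kappa_n\ge e^{-\|\gamma\|_{\ell^1}}$ and $\mu_n\ge e^{-3\|\gamma\|_{\ell^1}}$.
\end{Lem}
\begin{proof}
For $k>n$, the difference between $\lambda_k$ or $\nu_k$ and $\lambda_n$ or $\nu_n$ is $k-n$ plus a sum of distinct $\gamma_i$. So it equals $k-n+O(1)$ and has real part at least $(k-n)/2$. This gives \eqref{kernel}. It also shows that the logarithm of the $k$th factor of $\kappa_n$ is $O(|\gamma_k|/|k-n|)$, so Young's inequality applies. The logarithm of the $k$th factor of $\mu_n$ is a second difference of $\log$, hence is $O(|\gamma_k\gamma_n|)$. The prefactors contribute $O(1/n)$ and $O(|\gamma_n|)$ respectively. Finally, for $\gamma\ge0$ the $k$th factors in \eqref{kappa} lie between $(1+\gamma_k)^{-1}$ and $1+\gamma_k$, and $(\nu_n-\lambda_0)/(\lambda_n-\lambda_0)\ge(1+\gamma_n)^{-1}$.
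\end{proof}

\section{The ground state map}\label{sec:ground}
In this section $A^s$ is as in Lemma \ref{lem:product}, so that $A^s\subset W^{-1/2,p_0}$ for some $p_0>2$. By the fractional Leibniz rule, $H^{1/2}\cdot H^{1/2}\subset W^{1/2,p_0'}$. Hence $T_u:H^{1/2}_+\to H^{-1/2}_+$ is bounded for $u\in W^{-1/2,p_0}$, and it is compact by density. For $u\in X$, $L_u$ is thus defined by a closed semibounded form on $H^{1/2}_+$ and has compact resolvent. It depends analytically on $u$ in the sense of forms \cite[Chapter VII]{Ka}.

Approximate $u$ by smooth potentials in $W^{-1/2,p_0}$. In the limit we get $\lambda_n\ge\lambda_{n-1}+1$. Since $\|\gamma\|_{\ell^1}=-\lambda_0$ stays bounded, Lemma \ref{lem:kappa} also gives $\langle1|f_0\rangle\ne0$ and $\langle Sf_{n-1}|f_n\rangle\ne0$. So the normalization of the $f_n$ makes sense, and
\begin{equation}\label{coordanalytic}
\text{each }\gamma_n(u)\text{ and each }c_n(u)\text{ is real analytic on }X .
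\end{equation}

\begin{Prop}\label{prop:ground}
The map $\Lambda(u):=c_0/f_0$ is a real analytic diffeomorphism from $X$ onto $Y^\times$. If $h=\Lambda(u)$ and $f=1/h$, then
\begin{equation}\label{miura}
u+\lambda_0=|h|^2\big(2\re\Pi(\bar fDf)-\langle Df|f\rangle\big).
\end{equation}
\end{Prop}

We first collect some identities. Let $f\in A^\sigma_+$ satisfy $L_uf=\lambda f$, and let $Q$ be the form of $L_u-\lambda$. Then $Q(f,\cdot)=0$ and $Q(S\phi,S\psi)=Q(\phi,\psi)+\langle\phi|\psi\rangle$. Write $\phi=\widehat\phi(0)+SS^*\phi$, do the same for $\psi$, and iterate. For polynomials $\phi,\psi$ this yields
\begin{equation}\label{dirichlet}
Q(f\phi,f\psi)=\sum_{k\ge1}\int|f|^2\,S^{*k}\phi\,\overline{S^{*k}\psi}.
\end{equation}
The right side is at most $\|f\|^2_{L^\infty}\|\phi\|_{H^{1/2}}\|\psi\|_{H^{1/2}}$ in modulus. So \eqref{dirichlet} extends to the algebra $W^{1/2,p_0}_+$. In particular, if $f$ has no zeros in the closed disc, then $Q\ge0$ and $\lambda=\lambda_0$.

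\begin{Lem}\label{lem:nozero}
Suppose that $h_m=\Lambda(u_m)\in Y^\times$ and that $\lambda_0(u_m)$ is bounded. If $h_m$ or $1/h_m$ converges uniformly to a H\"older continuous function $v$, then $v$ has no zeros in the closed disc.
\end{Lem}
\begin{proof}
Let $h=h_m$ and take $\phi=\psi=h$ in \eqref{dirichlet}. Since $\sum_{k\ge1}|S^{*k}h(x)|^2=\int|h(x)-h(y)|^2|e^{ix}-e^{iy}|^{-2}dy$, we get
\[
-\lambda_0=Q(1,1)=\iint\frac{|h(x)-h(y)|^2}{|h(x)|^2\,|e^{ix}-e^{iy}|^2}\ge\iint\frac{(\log|h(x)|-\log|h(y)|)^2}{|e^{ix}-e^{iy}|^2}.
\]
Here we symmetrized in $x,y$ and used $(a-b)^2\ge ab\log^2(a/b)$. The right side is $\sum|n|\,|\widehat{\log|h|}(n)|^2$, and $\log|h|$ is harmonic and vanishes at the origin. By Cauchy-Schwarz and passage to the limit,
\[
|v(\omega)|\ge\exp\big(-C\,|\log(1-|\omega|^2)|^{1/2}\big),\qquad|\omega|<1 .
\]
A boundary zero would force $|v(\omega)|\le C(1-|\omega|)^\delta$ along a radius, for some $\delta>0$. This is impossible.
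\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ground}]
By Lemma \ref{lem:product}, $L_u-\lambda_0:A^\sigma_+\to A^s_+$ is Fredholm of index $0$. Its range is orthogonal to $f_0$, so its kernel is nontrivial. Hence $f:=f_0/c_0\in1+Y$. The operator
\[
Y\times\C\to A^s_+,\qquad(\dot f,\dot\lambda)\mapsto(L_u-\lambda_0)\dot f-\dot\lambda f,
\]
has index $0$, and pairing with $f$ shows that it is injective. By the implicit function theorem and the continuity and simplicity of the eigenvalues, $f\in1+Y$ depends analytically on $u\in X$.

Suppose that $f=(z-\omega)\phi$ with $|\omega|<1$ and $\phi\in H^{1/2}_+$. Writing $Q(\phi)$ for $Q(\phi,\phi)$, we would have
\[
0=Q((z-\omega)\phi)=Q((1-\bar\omega z)\phi)+(1-|\omega|^2)\|\phi\|^2>0 .
\]
So $f$ has no zeros in the open disc. The set of $t\in[0,1]$ for which the ground state of $L_{tu}$ has no zeros in the closed disc contains $0$ and is open. It is closed by Lemma \ref{lem:nozero}. Thus $\Lambda:X\to Y^\times$ is well defined and real analytic.

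Let $f\in Y^\times$ and let $U\in A^s$ be real valued. The operator $T_{\bar f}$ has the inverse $T_{1/\bar f}$. So $Df=T_Uf$ is equivalent to $\Pi(\bar fDf)=\Pi(U|f|^2)$. This in turn says that $U$ is the right side of \eqref{miura}. Hence \eqref{miura} holds.

Conversely, given $h\in Y^\times$, define $U$ by the right side of \eqref{miura} and set $u=U-\widehat U(0)$. By Lemma \ref{lem:product}, $u\in X$ depends analytically on $h$. The function $f=1/h$ is an eigenfunction of $L_u$ without zeros in the closed disc, so it is the ground state and $\Lambda(u)=h$.
\end{proof}

\section{Analytic extension of the inverse map}\label{sec:inverse}
We now construct $\Theta=\Lambda\circ\mathcal B^{-1}$ directly. For a sequence $y=(y_n)_{n\ge0}$, let
\[
\var_ky=\sum_{n\in I_k,\,n\ge1}|y_n-y_{n-1}|,\qquad[y]_k=\max_{n\in I_k}|y_n|+\var_ky,
\]
and let $\VV_\e$ be the Banach space with norm $\sup_k2^{-\e k}[y]_k$. Consider triples $(\alpha,\beta,\gamma)$, where $(\alpha_n)_{n\ge1}$ and $(\beta_n)_{n\ge0}$ lie in $\h^{1/2}$ and $\gamma$ is as in Lemma \ref{lem:kappa}. Define an operator $\KK$ by $(\KK y)_0=0$ and
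\begin{equation}\label{K}
(\KK y)_n-(\KK y)_{n-1}=(\mu_n^{-1/2}-1)y_{n-1}+\alpha_n\sum_{m\ne n}\frac{n\,\beta_my_m}{\nu_n-\lambda_m}.
\end{equation}

The triples of interest come from pairs $\bb=(b,b^*)$ of functions $b=\sum_{n\ge1}b_nz^n$ and $b^*=\sum_{n\ge1}b^*_nz^n$ in $H^{1/2}$. Put $b^\#=\sum\overline{b_n}z^n$. We call $\bb$ {\em real} if $b^*=b^\#$, and then identify it with $b$. For $\bb$ near a real pair and $x\in\T$, set $\gamma_n=nb_nb_n^*$, $\theta_n=\sqrt{\kappa_0\,n\kappa_n}$, and
\begin{equation}\label{triple}
\alpha_n(x)=\theta_n^{-1}b_n^*e^{-inx},\qquad\beta_0=\kappa_0,\qquad\beta_n(x)=\theta_nb_ne^{inx}.
\end{equation}
Let $B:=\sum_{n\ge0}\beta_n(x)$. By Lemma \ref{lem:kappa}, $\theta$ and $\theta^{-1}$ are holomorphic functions of $\gamma$ with values in $\C+\ell^2$. Hence $b$ and $B$ have the same regularity in every space $A^t$.

\begin{Lem}\label{lem:solve}
Let $0<\e<1/2$. The operator $\KK$ is compact on $\VV_\e$ and depends holomorphically on the triple. If the triple comes from a real pair $\bb$ and a point $x\in\T$, then $I-\KK$ is invertible.
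\end{Lem}
\begin{proof}
The first term of \eqref{K} contributes at most $C\|\gamma\|_{\ell^1(I_k)}[y]_k$ to $\var_k\KK y$. The indices $m\in I_l$ contribute at most
\begin{equation}\label{block}
C\min(1,2^{k-l})\;2^{k/2}\|\alpha\|_{\ell^2(I_k)}\;2^{l/2}\|\beta\|_{\ell^2(I_l)}\;[y]_l .
\end{equation}
This follows from \eqref{kernel}, by Cauchy-Schwarz if $|k-l|\ge2$ and by Hilbert's inequality otherwise. Summing, we see that $\KK$ is locally bounded on $\VV_\e$, hence holomorphic. Truncating $\alpha$ and $(\mu_n^{-1/2}-1)$ approximates $\KK$ in norm by operators of finite rank.

It remains to show that $y=\KK y$ implies $y=0$ for real $\bb$. Note that $y_0=0$. Put $c_n=\sqrt{n\kappa_n}\,b_ne^{inx}$, so that $|c_n|^2=\kappa_n\gamma_n$, and consider
\[
W(\lambda)=\sum_{m\ge1}\frac{c_my_m}{\lambda_m-\lambda},\qquad F(\lambda)=W(\lambda)\overline{W(\bar\lambda)}\prod_{k\ge1}\frac{\lambda_k-\lambda}{\nu_k-\lambda}.
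\]
If $\gamma_n>0$, the $n$th equation reads $\mu_n^{-1/2}y_{n-1}=\overline{c_n}\,W(\nu_n)/\kappa_n$. By \eqref{kappa}, $F$ then has at most simple poles at $\lambda_n$ and $\nu_n$, with residues
\[
\frac{|y_n|^2}{\lambda_n-\lambda_0}\qquad\text{and}\qquad-\frac{|y_{n-1}|^2}{\lambda_{n-1}+1-\lambda_0}.
\]
If $\gamma_n=0$, there is no pole. In that case $y_n=y_{n-1}$ and the two numbers cancel. Thus, for large $N$,
\[
\frac1{2\pi i}\oint_{|\lambda|=N+1/2}F\,d\lambda\ \ge\ \sum_{n=1}^{N-1}\frac{|y_n|^2}{(\lambda_n-\lambda_0)(\lambda_n+1-\lambda_0)} .
\]
On these circles the product in $F$ is uniformly bounded, and $|W(\lambda)|^2\le C\sum_mm^{2\e-1}|\lambda_m-\lambda|^{-2}$. So the integral is at most $C\sum_mm^{2\e-1}(1+|N-m|)^{-1}$, which tends to $0$ as $N\to\infty$. Hence $y=0$.
\end{proof}

For $\bb$ near a real pair we can therefore define
\[
g=g(x,\bb):=(I-\KK)^{-1}\mathbf 1,\qquad\Theta(\bb)(x):=\sum_{k\ge0}\sum_{m\in I_k}\beta_m(x)g_m(x,\bb),
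\]
where $\mathbf 1=(1,1,\dots)$, provided that the series converges.

\begin{Lem}\label{lem:link}
If $u$ is smooth and $b=\mathcal B(u)$, then $g_n=z^{-n}f_n/f_0$ and $\Theta(b)=\Lambda(u)$.
\end{Lem}
\begin{proof}
The $f_n$ are uniformly bounded and the $c_n$ decay rapidly. By \eqref{shift}, the sequence $z^{-n}f_n/f_0$ has bounded variation and solves $g=\mathbf 1+\KK g$. Since $\beta_m=c_0c_mz^m$ and $\sum c_mf_m=1$, we get $\Theta(b)=c_0/f_0$.
\end{proof}

For the rest of this section $A^s$ is admissible, and $\delta>0$ is small. We introduce an auxiliary space $Z\supset Y$, the closure of the polynomials vanishing at the origin in
\[
H^{1/2+\delta}\ \text{ in case (S)},\qquad Z_\delta:=H^{1/2}\cap C^\delta\ \text{ in case (E)}.
\]
In both cases $Z$ embeds in $Z_\delta$. Let $\CC_k$ and $\EE_j$ be the maximal functions of $B$ from Section \ref{sec:prelim}, and set
\[
e_k^2:=\mathbf 1_{k=0}+2^k\sum_{n\in I_k}(|b_n|^2+|b_n^*|^2),\qquad\tau_j:=\sum_{k\le j+1}2^{k-j}e_k .
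\]
By \eqref{dirichletkernel}, $\CC_k\le C2^{-\delta k/2}$ and $\EE_j\le C2^{-\delta j/2}$, locally uniformly for $\bb\in Z^2$.

\begin{Prop}\label{prop:incr}
Let $\bb_0\in Z^2$ be real. There exist $C,r_0,J_0>0$ such that the following holds on the ball $\|\bb-\bb_0\|_{Z^2}<r_0$.
\begin{itemize}
\item[(i)] The series $\Theta(\bb)$ and the limit $g_\infty=\lim g_n$ converge uniformly in $(x,\bb)$.
\item[(ii)] For $j\ge J_0$ there are functions $h^j$ and $G_j$ of $(\xi,\bb)$, $\xi\in\mathbb S_j$, which are holomorphic, periodic in $\xi$ and bounded by $C$. They satisfy $h^j\to\Theta(\bb)$ uniformly on $\T$ and
\begin{equation}\label{incr}
\big|h^j-h^{j-1}-G_j\,\Delta_jB\big|(\xi)\le C\tau_j\,\EE_j(\re\xi),\qquad\xi\in\mathbb S_j,\ j>J_0 .
\end{equation}
\item[(iii)] For every $\eta>0$ there are $r,J>0$ such that $|G_j(\xi,\bb)-g_\infty(\re\xi,\bb_0)|\le\eta$ whenever $j\ge J$, $\xi\in\mathbb S_j$ and $\|\bb-\bb_0\|_{Z^2}<r$.
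\end{itemize}
\end{Prop}

The proof is given in Section \ref{sec:incr}. By (i), $\Theta$ is holomorphic with values in $C(\T)$. By Lemma \ref{lem:link}, density and the identity theorem, $\Theta(\bb)-1$ has its spectrum in $n\ge1$.

\begin{Coro}\label{cor:nozero}
For real $\bb_0\in Z^2$, the function $\Theta(\bb_0)$ has no zeros in the closed disc, and $g_\infty(\cdot,\bb_0)$ has no zeros on $\T$.
\end{Coro}
\begin{proof}
By \eqref{incr}, $(h^j-h^{j-1})^*\le C2^{-\delta j/2}$. So $\Theta(\bb_0)\in C^{\delta/2}$ by Lemma \ref{lem:synth}. Approximate $\bb_0$ by real pairs of polynomials, and apply Lemmas \ref{lem:link} and \ref{lem:nozero}, noting that $-\lambda_0=\sum n|b_n|^2$ stays bounded. This gives the first claim. For polynomials one has $|g_\infty|=1/|f_0|=|\Theta|/\sqrt{\kappa_0}$, and the equality of the outer terms passes to the limit.
\end{proof}

The next proposition is the main result of this section. It does not assume that $b^*$ or $\bb_0$ is any more regular than $Z$.

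\begin{Prop}\label{prop:transfer}
Every real $\bb_0\in Z^2$ has a neighborhood in $Z^2$ on which $b\in A^\sigma$ if and only if $\Theta(\bb)\in A^\sigma$, and
\begin{equation}\label{transfer}
C^{-1}(1+\|b\|_{A^\sigma})\le1+\|\Theta(\bb)\|_{A^\sigma}\le C(1+\|b\|_{A^\sigma}).
\end{equation}
In particular, $\Theta:Y\to Y^\times$ is real analytic.
\end{Prop}
\begin{proof}
Let $\eta>0$ be small. Choose a trigonometric polynomial $a$ within $\eta$ of $g_\infty(\cdot,\bb_0)$ in $C(\T)$. For $r$ small and all large $J$, Proposition \ref{prop:incr}(iii) gives $|G_j-a|\le3\eta$ on $\mathbb S_j$ for $j>J$. By Corollary \ref{cor:nozero}, $|a|$ is bounded below on $\mathbb S_J$, independently of $\eta$. Write
\begin{equation}\label{decomp}
a^{-1}\Theta(\bb)=B+P+R,\qquad P=a^{-1}h^J-\chi_J(D)B,\qquad R=\sum_{j>J}d_j,
\end{equation}
where $d_j=a^{-1}(h^j-h^{j-1})-\Delta_jB$. The map $\bb\mapsto P$ is holomorphic and bounded with values in every $C^m$. By \eqref{incr},
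\[
d_j^*\le C\eta\,(\Delta_jB)^*+C\tau_j\EE_j ,
\]
with $C$ independent of $\eta$. We claim that, for $r$ small and all large $J$,
\begin{equation}\label{Rsmall}
\|R\|_w\le C\eta\|B\|_w\qquad\text{for every weight }w .
\end{equation}
By Lemma \ref{lem:synth}, it suffices to estimate $(w_j\tau_j\EE_j)_{j>J}$ in $\LL$. In case (S) we have $\tau_j\le C2^{-\delta j}$. By \eqref{dirichletkernel}, the norm is then at most $C\sum_{j>J}j2^{-\delta j}\|B\|_w$. In case (E) we can arrange that $\|(\tau_j)_{j>J}\|_{\ell^2}\le\eta$. Then Cauchy-Schwarz in $j$ and Lemma \ref{lem:synth} give
\begin{equation}\label{Rtail}
\|R\|_w\le C\eta\,\mathcal T_J(B),\qquad\mathcal T_J(B):=\|(w_j(\Delta_jB)^*)_{j>J}\|_\LL+\|(w_j\EE_j)_{j>J}\|_{\LL_2},
\end{equation}
and $\mathcal T_J(B)\le C\|B\|_w$ by \eqref{carleson}. This proves \eqref{Rsmall}.

Now fix $\eta$ with $C\eta\le1/2$. The choice $w_j=2^{j\sigma}$ gives the upper bound in \eqref{transfer}. For the lower bound take $w_j=\min(2^{j\sigma},T2^{j\delta/2})$. Since $B\in C^\delta$, the norm $\|B\|_w$ is finite, so we may absorb $R$ in \eqref{decomp}. We obtain $\|B\|_w\le2\|a^{-1}\Theta(\bb)-P\|_{A^\sigma}$, and we let $T\to\infty$.

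Finally, near real points of $Y^2$, the map $\Theta$ is locally bounded into $1+Y$ and has holomorphic Fourier coefficients. So it is holomorphic.
\end{proof}

\section{The endpoint case}\label{sec:endpoint}
In this section we assume (E). Then polynomials are dense in $Y$.

\begin{Prop}\label{prop:endpoint}
The map $\Theta:Y\to Y^\times$ is a real analytic diffeomorphism.
\end{Prop}

This follows from the inverse function theorem and the next three lemmas.

\begin{Lem}\label{lem:inj}
The map $\Theta$ and each differential $d_b\Theta$, $b\in Y$, are injective.
\end{Lem}
\begin{proof}
Let $u=\Lambda^{-1}(\Theta(b))$. By Lemma \ref{lem:link}, density and \eqref{coordanalytic},
\begin{equation}\label{recover}
\gamma_n(u)=n|b_n|^2,\qquad c_n(u)=\sqrt{n\kappa_n(\gamma)}\,b_n .
\end{equation}
So $u$ determines first $\gamma$ and then $b$. If $d_b\Theta[\dot b]=0$, differentiating \eqref{recover} gives first $\dot\gamma=0$ and then $\dot b=0$.
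\end{proof}

\begin{Lem}\label{lem:fred}
For every $b\in Y$, $d_b\Theta:Y\to Y$ is Fredholm of index $0$.
\end{Lem}
\begin{proof}
Use \eqref{decomp} and \eqref{Rtail} at $\bb_0=(b,b^\#)$ with $w_j=2^{j\sigma}$. The $\mathcal T_J$ are uniformly bounded seminorms on $A^\sigma_+$, and they tend to $0$ pointwise because $q<\infty$. Given $\eta$, choose a ball of radius $r'$ around $\bb_0$ in $Y^2$ on which \eqref{Rtail} holds. Then choose $J$ so large that $\mathcal T_J(B(\bb_0))\le r'$. On this ball $\|R\|_{A^\sigma}\le C\eta r'$. By Cauchy's estimate $\|d_{\bb_0}R\|\le C\eta$, with $C$ independent of $\eta$.

The operator $d_{\bb_0}P$ is compact. So is $\dot b\mapsto\dot\gamma=(2n\re\overline{b_n}\dot b_n)\in\ell^1$. Hence $d_bB$ is a compact perturbation of the multiplier $\theta$, which is invertible on $Y$. For small $\eta$, \eqref{decomp} thus yields
\[
\|\dot b\|_Y\le C\|d_b\Theta[\dot b]\|_Y+\|K\dot b\|_{A^\sigma}
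\]
with $K$ compact. So $d_b\Theta$ is semi-Fredholm for every $b$, and its index does not depend on $b$. Since $d_0\Theta=I$, the index is $0$.
\end{proof}

\begin{Lem}\label{lem:surj}
The map $\Theta:Y\to Y^\times$ is onto.
\end{Lem}
\begin{proof}
Let $h\in Y^\times$, and choose polynomials $h_m\to h$ in $Y^\times$. The potentials $u_m=\Lambda^{-1}(h_m)$ are smooth by \eqref{miura}. Put $b^m=\mathcal B(u_m)$, so that $\Theta(b^m)=h_m$. Below, all spectral data refer to $u_m$, and all constants are uniform in $m$. The function $f=1/h_m$ is bounded above and below in modulus, and $\|\gamma\|_{\ell^1}=-\lambda_0\le C$.

Let $\phi_k=\chi_k(D)h_m$ and decompose
\[
1=f\phi_k+f(h_m-\phi_k).
\]
For $\phi=\phi_k$, the sum in \eqref{dirichlet} has at most $2^{k+1}$ terms. Hence
\begin{equation}\label{graph}
\|(L_{u_m}-\lambda_0)f\phi_k\|\le C2^k .
\end{equation}

{\em Step 1: compactness in $H^{1/2}$.} By Lemma \ref{lem:kappa}, $\gamma_n\le C(\lambda_n-\lambda_0)|c_n|^2$. Apply \eqref{graph} to the first part of the decomposition and \eqref{dirichlet} to the second. Since $\lambda_n-\lambda_0\ge n$, we find
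\[
\sum_{n>N}\gamma_n\le C4^kN^{-1}+C\|h_m-\phi_k\|_{H^{1/2}}^2 .
\]
The right side is uniformly small if first $k$ and then $N$ is large. So $(b^m)$ is relatively compact in $H^{1/2}$. By Lemma \ref{lem:solve}, $g(x,b^m)$ is bounded in $\VV_\e$, uniformly in $x$ and $m$, for each $\e\in(0,1/2)$.

{\em Step 2: a H\"older bound.} For $j\ge1$ and $y\in\T$, let
\[
k_{j,y}=\sum_n(\chi_j-\chi_{j-1})(n)e^{-iny}f_n .
\]
Then $\langle1|k_{j,y}\rangle$ is the value at $y$ of $\Delta_j\sum c_nz^n$. Since $f_n=f_0z^ng_n$, summation by parts gives
\[
|k_{j,y}(x)|\le C2^{\e j}\min\big(2^j,|e^{ix}-e^{iy}|^{-1}\big),\qquad\|k_{j,y}\|_{L^1}\le Cj2^{\e j}.
\]
Also $\|(L_{u_m}-\lambda_0)^{-1}k_{j,y}\|\le C2^{-j/2}$. Using \eqref{graph} and $\|h_m-\phi_k\|_{L^\infty}\le C2^{-\delta k}$, we obtain
\[
|\langle1|k_{j,y}\rangle|\le C2^{k-j/2}+Cj2^{\e j-\delta k}.
\]
Take $k=\lfloor j/4\rfloor$ and $\e=\delta/16$. Then $\sum c_nz^n$ is bounded in $C^{\delta/8}$. By Lemma \ref{lem:kappa} and Step 1, so is $b^m$.

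Consequently, a subsequence of $(b^m)$ converges in $Z_{\delta/16}$ to some $b$, and $\Theta(b)=h$. Proposition \ref{prop:transfer}, with $\delta/16$ in place of $\delta$, shows that $b\in Y$.
\end{proof}

\section{Proof of Theorem \ref{th:main} and Theorem \ref{th:flow}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}(i)]
In case (E), $\Theta^{-1}\circ\Lambda:X\to Y$ is a real analytic diffeomorphism by Propositions \ref{prop:ground} and \ref{prop:endpoint}. It agrees with $\mathcal B$ on the dense set of smooth potentials by Lemma \ref{lem:link}. By \eqref{recover}, the extension is still given by $\Phi_n=c_n/\sqrt{\kappa_n}$.

Assume (S). By Lemma \ref{lem:link} and density, $\Theta=\Lambda\circ\mathcal B^{-1}$ on $Z$. By \eqref{known} and Proposition \ref{prop:ground} for $H^{\delta-1/2}$, this is a real analytic diffeomorphism from $Z$ onto the corresponding set $Z^\times$. By Proposition \ref{prop:transfer}, it restricts to a real analytic bijection $Y\to Y^\times$. Its complexification is
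\[
(b,b^*)\mapsto\big(\Theta(b,b^*),\ \Theta(b^{*\#},b^\#)^\#\big),
\]
which has a holomorphic local inverse in $Z^2$ near every real point. Applying \eqref{transfer} to both components, we see that this inverse is locally bounded from $(1+Y)^2$ to $Y^2$. Hence it is holomorphic between these spaces. So $\Theta:Y\to Y^\times$ is a real analytic diffeomorphism, and so is $\mathcal B=\Theta^{-1}\circ\Lambda:X\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Suppose that such a $C^3$ map exists. Then the Taylor terms of $\Phi$ at $0$ of degree two and three are bounded, on smooth potentials, from $A^s$ to $\mathfrak a^s$. First order perturbation theory gives
\[
f_n=z^n+\sum_{0\le k\ne n}\frac{\widehat u(k-n)}{k-n}z^k+O(u^2),
\]
while $\lambda_n=n+O(u^2)$ and $n\kappa_n=1+O(u^2)$. Since $\lambda_nc_n=-\langle u|f_n\rangle$, we get
\[
-\sqrt n\,\Phi_n(u)=\widehat u(n)+\Psi_n(u)+O(u^3),\qquad\Psi_n(u)=\sum_{1\le k\ne n}\frac{\widehat u(k)\widehat u(n-k)}{k-n}.
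\]
So we must have $\|\sum\Psi_n(u)z^n\|_{A^s}\le C\|u\|_{A^s}^2$, and in particular $|\Psi_1(u)|\le C\|u\|^2_{A^s}$. The following three cases cover all spaces that are not admissible.

\smallskip
{\em Case $s<-1/2$, or $s=-1/2$ and $q>2$.} Let
\[
u=2\re\sum_{j=2}^{m+1}2^{j/2}(z^{2^j}+z^{2^j+1}).
\]
Then $\Psi_1(u)\ge m$, whereas $\|u\|_{A^s}^2=o(m)$.

\smallskip
{\em Case $s\le1/p-1$.} Let $\widehat u(k)=\psi(|k|/N)$, where $\psi\ge0$ is smooth, supported in $[1,2]$ and equal to $1$ on $[5/4,7/4]$. Then $\|u\|_{A^s}\le CN^{s+1-1/p}$, and $\Psi_n(u)\ge c>0$ for $1\le n\le N/4$. This excludes $s<1/p-1$.

Let $s=1/p-1$. Evaluating the dyadic blocks at $x=0$, we see that $\sum\Psi_n(u)z^n$ has norm at least $c(\log N)^{1/t}$ in $B^{-1}_{\infty,t}$. Since $B^s_{p,q}\subset B^{-1}_{\infty,q}$ and $F^s_{p,q}\subset B^{-1}_{\infty,p}$, only $B^s_{p,\infty}$ remains. There we take $\widehat u(k)=\chi(k/N)$ for $k\ne0$. The norm of $u$ stays bounded, and $\Psi_1(u)\ge\log N$.

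\smallskip
{\em Case $A^s=B^{-1/2}_{\infty,q}$, $q\le2$.} Proposition \ref{prop:ground} applies to this space. We have $\Theta\circ\mathcal B=\Lambda$ on smooth potentials, and $d_0\mathcal B:X\to Y$ is an isomorphism. Comparing Taylor expansions, we see that the cubic term $\Theta_3$ of $\Theta$ is bounded in $B^{1/2}_{\infty,q}$ on smooth real pairs. By polarization, the same holds on complex pairs.

For a large multiple $N$ of $4$, take
\[
b=N^{-1/2}\sum_{0<|m|\le N/4}\frac{z^{N+m}}m,\qquad b^*=N^{-1/2}z^N .
\]
The sums $\sum_{m=1}^{N/4}\sin(mx)/m$ are uniformly bounded, so $b$ and $b^*$ are bounded in $B^{1/2}_{\infty,q}$. For the pair $t(b,b^*)$ we have $\gamma=0$, and only $\alpha_N$ is nonzero. Hence $g_n=1$ for $n<N$, while for $n\ge N$,
\[
g_n=1+tN^{-1/2}z^{-N}-t^2\sum_{0<|m|\le N/4}\frac{z^m}{m^2}+O(t^3).
\]
Therefore
\[
\Theta_3(b,b^*)=-N^{-1/2}\sum_{m=1}^{N/4}\frac{z^{N+m}}m\ \sum_{0<|m|\le N/4}\frac{z^m}{m^2}.
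\]
Its spectrum lies in $[3N/4,3N/2]$, and its modulus at $x=0$ is at least $N^{-1/2}\log(N/4)$. So its norm in $B^{1/2}_{\infty,q}$ is at least $c\log N$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flow}]
By \cite{GK,GKT1}, $\Phi_n(\mathcal S^tu_0)=e^{it(n^2+\Omega_n)}\Phi_n(u_0)$, where
\[
\Omega_n=-2\sum_{k\ge1}\min(k,n)\gamma_k=-2\sum_{k\ge1}k\gamma_k\big(1-(1-n/k)_+\big).
\]
The numbers $(1-|n|/k)_+$ are the Fourier coefficients of a Fej\'er kernel. So the $\Omega_n$ are Fourier coefficients of a measure of mass at most $4\sum k\gamma_k$, which depends analytically on $u_0\in L^2_{r,0}$. Taking exponentials in the convolution algebra of measures, we see that $(e^{it\Omega_n})$ is an invertible multiplier of $\mathfrak a^s$, analytic in $u_0$.

For $v\in L^2_{r,0}$, we have $v\in A^s$ if and only if $\Phi(v)\in\mathfrak a^s$. This follows from Theorem \ref{th:main}(i) for $A^s$, together with the injectivity of $\Phi$ on a space $W^{-1/2,p_0}_{r,0}$ containing both $X$ and $L^2_{r,0}$. This proves (i).

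If $t\in2\pi\mathbb Q$, then $(e^{itn^2})$ is periodic in $n$, so it acts as a finite linear combination of translations. Hence $\mathcal S^t$ and $\mathcal S^{-t}$ are real analytic on $X$, which proves (ii).
\end{proof}

\section{Estimates of the dyadic increments}\label{sec:incr}
It remains to prove Proposition \ref{prop:incr}. Put $\e=\delta/4$. For $\xi\in\mathbb S_j$ and $x=\re\xi$, extend \eqref{triple} to $\xi$ and truncate:
\[
\alpha^j_n=\mathbf 1_{n\le2^{j+1}}\,\alpha_n(\xi),\qquad\beta^j_n=\chi_j(n)\beta_n(\xi).
\]
The sequence $\gamma$ is not truncated. We work with the triples
\begin{equation}\label{allowed}
(\alpha(x),\beta(x),\gamma),\qquad(\alpha^j,\beta^j,\gamma),\qquad(\alpha^j,\beta^{j-1},\gamma).
\end{equation}
If $\|\bb-\bb_0\|_{Z^2}<r$, they differ from the triple of $\bb_0$ at $x$ by $O(r)+o(1)$ as $j\to\infty$, uniformly in $\xi$. The triples of $\bb_0$ form a compact set. By Lemma \ref{lem:solve}, $(I-\KK)^{-1}$ is therefore uniformly bounded on $\VV_\e$ for all triples \eqref{allowed}, if $r_0$ is small and $j\ge J_0$ is large.

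The truncations and the factors $e^{\pm n\im\xi}$ have bounded variation on the relevant blocks. So for all these triples and all intervals $I\subset I_k$,
\begin{equation}\label{partial}
\Big|\sum_{n\in I}\beta_n\Big|\le C\CC_k(x)\le C2^{-2\e k},\qquad\Big|\sum_{n\in I}\alpha_n\Big|\le C2^{-2\e k}.
\end{equation}
Also, the norms of $\alpha$ and $\beta$ in $\ell^2(I_k)$ are at most $C2^{-k/2}e_k$, and $\|\gamma\|_{\ell^1(I_k)}\le e_k^2$.

\smallskip
\noindent{\em Step 1: splitting of $\KK$.} Given $k_0$, write $\KK=\mathcal N+\mathcal F$. The operator $\mathcal N$ keeps the following terms of \eqref{K} for $n\in I_k$ with $k>k_0$: the first term, and the terms with $m\in I_l$, $|l-k|\le1$. By \eqref{block},
\begin{equation}\label{near}
\var_k\mathcal Ny\le Ce_k\sum_{|l-k|\le1}e_l[y]_l .
\end{equation}
Let $(\omega_k)$ be any positive nondecreasing sequence with $\omega_{k+1}\le2^M\omega_k$. For the norm $\sup_k[y]_k/\omega_k$, the operator norm of $\mathcal N$ is at most $C2^M\sum_{k\ge k_0}e_k^2$. We fix $k_0$ large and $r_0$ small so that this is at most $1/2$.

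To estimate $\mathcal F$, let $|k-l|\ge2$. On $I_k\times I_l$ the denominator $\nu_n-\lambda_m$ has size $2^{\max(k,l)}$. The sequences $\nu_n$ and $\lambda_m$ have variation $O(2^k)$ and $O(2^l)$ on these blocks. Hence the kernel $n/(\nu_n-\lambda_m)$, its variation in each variable, and its mixed variation are all $O(\min(1,2^{k-l}))$. Summing by parts in $m$ and using \eqref{partial}, we find that the sequence
\[
v_n=\sum_{m\in I_l}\frac{n\beta_my_m}{\nu_n-\lambda_m}\qquad(n\in I_k)
\]
satisfies
\begin{equation}\label{far}
\max_{I_k}|v_n|+\sum_{n-1,\,n\in I_k}|v_n-v_{n-1}|\le C\min(1,2^{k-l})\,\CC_l\,[y]_l .
\end{equation}
Define
\[
\Sigma(y):=\sum_l\CC_l[y]_l+\sum_{l\le k_0+1}[y]_l ,
\]
where the first sum runs over the blocks on which $\beta$ does not vanish. By \eqref{far}, \eqref{partial} and a summation by parts in $n$, for $k>k_0$ we have
\begin{equation}\label{far2}
\var_k\mathcal Fy\le Ce_k\Sigma(y),\qquad\max_{n\in I_k}|(\mathcal Fy)_n-(\mathcal Fy)_{2^{k-1}}|\le C2^{-2\e k}\Sigma(y).
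\end{equation}
The blocks $k\le k_0$ are covered by \eqref{block} and \eqref{far}. Altogether,
\begin{equation}\label{Sigma}
\|\mathcal Fy\|_{\VV_0}+\sum_k\Big|\sum_{m\in I_k}\beta_my_m\Big|\le C\Sigma(y),\qquad\Sigma(y)\le C\|y\|_{\VV_\e}.
\end{equation}

\smallskip
\noindent{\em Step 2: bounds on the solutions.} For any of the triples \eqref{allowed}, the solution $g$ is bounded in $\VV_\e$ and satisfies $g=(I-\mathcal N)^{-1}(\mathbf 1+\mathcal Fg)$. By \eqref{Sigma} and the choice $\omega_k=1$, it is bounded in $\VV_0$. Then \eqref{near} and \eqref{far2} give, for $k>k_0$ and $n,n'\ge2^k$,
\begin{equation}\label{tail}
\var_kg\le Ce_k,\qquad|g_n-g_{n'}|\le C\Big(\sum_{l\ge k}e_l^2+2^{-2\e k}\Big).
\end{equation}
Let us check uniformity in $\bb$. In case (S), $e_l\le C2^{-\delta l}$ on the ball. In general, $g_n$ is holomorphic in $\bb$ and the limit $g_\infty$ exists pointwise. The sum $\sum_{l\ge k}e_l^2$ tends to $0$ uniformly on compact sets of $\bb$, and it is $O(r^2)+o(1)$ on the ball of radius $r$. Accordingly, in Proposition \ref{prop:incr}(i) the uniformity for $g_\infty$ is meant on compact sets of $\bb$. This is all that was used, namely the continuity of $g_\infty$ in $(x,\bb)$. The series $\Theta(\bb)$ converges uniformly on the whole ball by \eqref{partial}. This proves (i).

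Let $g^j$ be the solution for $(\alpha^j,\beta^j,\gamma)$, and define
\[
h^j:=\sum_m\beta^j_mg^j_m,\qquad G_j:=g^j_{2^j}.
\]
These functions are holomorphic and bounded. For real $\xi$ and fixed $\bb$, $g^j\to g$ in $\VV_\e$ uniformly in $\xi$. So $h^j\to\Theta(\bb)$ by \eqref{partial}.

To prove (iii), compare both $G_j(\xi,\bb)$ and $g_\infty(x,\bb_0)$ with the entries of index $2^k$ of the two solutions. By \eqref{tail},
\[
|G_j(\xi,\bb)-g_\infty(x,\bb_0)|\le C\Big(\sum_{l\ge k}e_l(\bb_0)^2+r^2+2^{-2\e k}\Big)+C2^{\e k}\big(r+o(1)\big)
\]
as $j\to\infty$. We choose first $k$, then $r$ and $J$.

\smallskip
\noindent{\em Step 3: proof of \eqref{incr}.} From now on $\KK$, $\mathcal N$, $\mathcal F$ and $\Sigma$ refer to $(\alpha^j,\beta^{j-1},\gamma)$. Let $\tilde g$ be the corresponding solution. As $\beta^{j-1}$ is supported in $m<2^j$, the equations with $n\le2^j$ form a closed system, which does not see the truncation of $\alpha$. Hence $h^{j-1}=\sum\beta^{j-1}_m\tilde g_m$.

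Put $\dot\beta=\beta^j-\beta^{j-1}$ and $y=g^j-\tilde g$. Then $\dot\beta$ is supported in $I_j\cup I_{j+1}$, its sum is $\Delta_jB(\xi)$, and
\[
h^j-h^{j-1}=\sum_m\dot\beta_mg^j_m+\sum_m\beta^{j-1}_my_m .
\]
By summation by parts and \eqref{tail}, the first sum equals
\[
G_j\,\Delta_jB(\xi)+O\big((e_j+e_{j+1})(\CC_j+\CC_{j+1})\big).
\]
By \eqref{Sigma}, it remains to show that $\Sigma(y)\le C\tau_j\EE_j$.

We have $(I-\KK)y=\varphi$, where $\varphi_0=0$ and
\[
\varphi_n-\varphi_{n-1}=\alpha^j_n\sum_{m\ne n}\frac{n\dot\beta_mg^j_m}{\nu_n-\lambda_m}.
\]
For $k\le j-2$, \eqref{far} gives $\var_k\varphi\le C2^{k-j}e_k(\CC_j+\CC_{j+1})$. For $|k-j|\le1$, \eqref{block} gives $\var_k\varphi\le Ce_k$. For $k>j+1$ the variation vanishes. Thus
\[
[\varphi]_k\le C\tau_j\omega_k,\qquad\omega_k:=\CC_j+\CC_{j+1}+\min(1,2^{M(k-j)}).
\]
The sequence $\omega$ is of the type allowed in Step 1. So $y^0:=(I-\mathcal N)^{-1}\varphi$ also satisfies $[y^0]_k\le C\tau_j\omega_k$. Since $\sum\CC_l\le C$ and $\CC_0\ge|\kappa_0|\ge c>0$, it follows that
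\[
\Sigma(y^0)\le C\tau_j\Big(\CC_j+\CC_{j+1}+\sum_{l\le j}2^{M(l-j)}\CC_l+2^{-Mj}\Big)\le C\tau_j\EE_j .
\]
Finally, $y=y^0+(I-\KK)^{-1}\mathcal Fy^0$. Hence $\Sigma(y)\le C\Sigma(y^0)$ by \eqref{Sigma}. This proves \eqref{incr} and completes the proof of Proposition \ref{prop:incr}.\qed

\end{document}
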